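\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=magenta]{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CG}{\mathcal{C}_G}
\newcommand{\Th}{\mathcal{T}_h}
\DeclareMathOperator{\conv}{conv}

\title[Triangulations of cosmological polytopes via determinants]
{Unimodular Triangulations of Cosmological Polytopes via Determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The cosmological polytope of a graph is a lattice polytope that encodes the
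contribution of a Feynman diagram to a cosmological wavefunction. Juhnke, Solus
and Venturello proved that it always has a regular unimodular triangulation, by
computing a Gr\"obner basis of its toric ideal. We give a short proof that uses
only linear algebra. If the unit vectors are placed at height zero and the other
points at generic positive heights, then the determinant of each facet of the
resulting triangulation reduces to a minor of the incidence matrix of a directed
graph. We also list these facets explicitly for every graph, and we give a short
proof of the Gr\"obner basis theorem itself.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec: intro}

Let $G=(V,E)$ be a finite undirected graph without isolated vertices. Loops and
parallel edges are allowed, and $G$ may be disconnected. Write $x_k$, for
$k\in V\cup E$, for the unit vectors of $\RR^{V\cup E}$. Following Arkani-Hamed,
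Benincasa and Postnikov \cite{ABP}, the \emph{cosmological polytope} of $G$ is
\[
\CG=\conv\{x_i+x_j-x_e,\ x_i-x_j+x_e,\ -x_i+x_j+x_e ~:~ e=ij\in E\}.
\]
When $G$ is read as a Feynman diagram, the canonical form of $\CG$ computes its
contribution to the wavefunction of certain cosmological models. Canonical forms
are additive under subdivision, so each triangulation of $\CG$ gives a formula
for this contribution. The main theorem of Juhnke, Solus and Venturello
\cite[Theorem~A]{JSV}, stated there for connected graphs, provides a
triangulation into lattice simplices of the least possible volume.

\begin{thmx}[Theorem~\ref{thm: unimodular}]
\label{thm: main}
For every graph $G$, the polytope $\CG$ admits a regular unimodular
triangulation.
\end{thmx}

The proof in \cite{JSV} attaches binomials to the edges, paths and cycles of $G$.
It shows, by following alternating paths in a pair of directed graphs, that they
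form a Gr\"obner basis of the toric ideal of $\CG$. It then applies the
correspondence between squarefree initial ideals and regular unimodular
triangulations \cite{Sturmfels}. To our knowledge, this has remained the only
proof. Bruckamp, Goltermann, Juhnke, Landin and Solus \cite{BGJLS} and Benjes,
Ferry and Schr\"oter \cite{BFS} used these triangulations to compute
$h^\ast$-polynomials, and both papers take unimodularity from \cite{JSV}. Forcey
and Glew \cite{FG} recently realized $\CG$ as a root polytope, but only up to
combinatorial equivalence, which does not preserve lattice volumes.

In this paper we prove Theorem~\ref{thm: main} by evaluating a determinant. Four
linear identities show that a facet of the triangulation uses at most two of the
points attached to an edge $ij$, and that if it uses two, they differ by
$\pm(x_i-x_j)$. Expanding along the rows indexed by $E$ then leaves a minor of an
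incidence matrix. The proof is all of Section~\ref{sec: triangulation}. It
involves no toric ideals, no paths or cycles of $G$, and no description of the
faces or non-faces of the triangulation beyond this condition on single edges.

Several ingredients come from earlier work. The four identities underlie four of
the fundamental binomials of \cite{JSV}, and the conclusion of our
Lemma~\ref{lem: local} is obtained in \cite[Lemma~2.11, Proposition~2.12]{JSV} as
a consequence of the Gr\"obner basis. The closest work is \cite[Section~2]{BFS},
which considers the same height functions, excludes pairs of points by the same
inequalities, and uses the differences $x_i-x_j$ to compute coordinates with
respect to a facet. The plan of choosing heights so that every simplex is
governed by a unimodular matrix is also familiar, for instance from the
centrally symmetric configurations of Ohsugi and Hibi \cite[Theorem~2.7]{OH}. Our
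contribution is the observation that the condition on single edges can be proved
first, and that it alone forces unimodularity.

The remaining sections are not needed for Theorem~\ref{thm: main}. They show that
the finer information in \cite{JSV} can also be obtained quickly. There, the
facets of particular triangulations are described for paths, cycles and trees.
For general graphs, it is shown in \cite{BFS} that the facets correspond
bijectively to certain decorations of $G$. We reprove this, with a formula for
the vertices of each facet.

\begin{thmx}[Theorem~\ref{thm: facets}]
The facets of our triangulations are explicit sets $S(F,W)$, where $F$ runs over
the oriented forests of $G$ and $W$ over the sets of edges not used by $F$.
\end{thmx}

The known volume formulas follow at once. Finally, we return to the algebraic
statement \cite[Theorem~2.9]{JSV}, whose terms are recalled in
Section~\ref{sec: grobner}.

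\begin{thmx}[Theorem~\ref{thm: grobner}]
For each good term order, the fundamental, zig-zag and cyclic binomials form a
Gr\"obner basis of the toric ideal of $\CG$.
\end{thmx}

\section{Regular unimodular triangulations of $\CG$}
\label{sec: triangulation}

We first fix notation. Each edge $e=ij$ has two \emph{arcs}, $a\colon i\to j$ and
$\bar a\colon j\to i$. Put
\[
t_e=x_i+x_j-x_e,\qquad y_a=x_i-x_j+x_e,\qquad y_{\bar a}=-x_i+x_j+x_e,
\]
and let $A_e=\{x_e,t_e,y_a,y_{\bar a}\}$. If $e$ is a loop, then
$y_a=y_{\bar a}=x_e$, so $A_e=\{x_e,t_e\}$. Let $A$ consist of the sets $A_e$
together with the points $x_v$ for $v\in V$. We have
\begin{equation}
\label{eqn: identities}
t_e+y_a=2x_i,\quad t_e+y_{\bar a}=2x_j,\quad y_a+y_{\bar a}=2x_e,\quad
t_e+x_e=x_i+x_j.
\end{equation}
The first three identities show that all unit vectors lie in $\CG$. Hence
$\CG=\conv(A)$, and the affine hull of $\CG$ is the hyperplane where the
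coordinates sum to $1$.

We recall the standard definitions \cite[Chapter~2]{DRS}. A \emph{cell} of a
height function $h\colon A\to\RR$ is a set
\[
S=\{p\in A ~:~ \ell(p)=h(p)\},
\]
where $\ell$ is a linear function on $\RR^{V\cup E}$ with $\ell\le h$ on $A$. The
convex hulls of the cells form the \emph{regular subdivision} $\Th$ of $\CG$. If
all cells are linearly independent, then $\Th$ is a triangulation, and its
\emph{facets} are the cells that are bases of $\RR^{V\cup E}$. It is
\emph{unimodular} if each of these bases has determinant $\pm1$.

\begin{definition}
\label{def: good}
A height function $h$ is \emph{good} if it is zero on the unit vectors, it is
positive on the other points of $A$, and all its cells are linearly independent.
\end{definition}

To obtain a good height function, choose the positive values to be linearly
independent over $\QQ$. Indeed, a dependent cell would satisfy a nontrivial
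relation $\sum c_p\,p=0$ with rational coefficients, which must involve a point
other than a unit vector. Applying $\ell$ would give $\sum c_p\,h(p)=0$, contrary
to the choice of $h$.

\begin{lemma}
\label{lem: local}
Let $h$ be good, let $S$ be a facet of $\Th$, and let $e\in E$. Then $S\cap A_e$
is a single point, or it is $\{x_e,y_a\}$ for an arc $a$ of $e$.
\end{lemma}

\begin{proof}
The set $S$ spans $\RR^{V\cup E}$, and only the points of $A_e$ have a nonzero
$e$-coordinate. So $S\cap A_e\neq\emptyset$. Let $\ell$ define $S$, and let
$\{p,q\}$ be a pair of distinct points of $A_e$ other than $\{x_e,y_a\}$ and
$\{x_e,y_{\bar a}\}$. By \eqref{eqn: identities}, $p+q$ is a sum of two unit
vectors. Since $\ell\le0$ on unit vectors, and $p$ and $q$ are not both unit
vectors,
\[
\ell(p)+\ell(q)\le 0<h(p)+h(q).
\]
Thus $S$ does not contain both $p$ and $q$, and the claim follows.
\end{proof}

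\begin{theorem}
\label{thm: unimodular}
For every good height function $h$, the regular triangulation $\Th$ of $\CG$ is
unimodular.
\end{theorem}

\begin{proof}
Consider the nonsingular matrix whose columns are the points of a facet $S$.
Whenever $S\cap A_e$ consists of two points $x_e$ and $y_a$, with
$a\colon i\to j$, subtract the column $x_e$ from the column $y_a$, turning the
latter into $x_i-x_j$. By Lemma~\ref{lem: local}, each row $e\in E$ now has
exactly one nonzero entry. These entries are $\pm1$ and lie in different columns.
Expanding along these rows, we get $\det S=\pm\det D$, where $D$ is a square
matrix with rows indexed by $V$ whose columns have the form $x_v$ or $x_i-x_j$.

It remains to recall Poincar\'e's argument (see \cite[Section~19.3]{Schrijver})
that a nonsingular $\{0,\pm1\}$-matrix with at most one $1$ and at most one $-1$
in each column has determinant $\pm1$. Its rows do not sum to zero, so some
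column has exactly one nonzero entry. Expand along that column and use induction
on the size of the matrix.
\end{proof}

Since good height functions exist, this proves Theorem~\ref{thm: main}.

\section{The Facets for an Arbitrary Graph}
\label{sec: facets}

In this section we fix a good height function $h$ and list the facets of $\Th$.
An \emph{oriented forest} $F$ is obtained by choosing an acyclic set of edges
$E(F)\subseteq E$ and one arc of each of them. Here loops and pairs of parallel
edges count as cycles. There is a unique function $\pi_F\colon V\to\RR$ such that
\begin{itemize}
\item[-] $\pi_F(i)-\pi_F(j)=h(y_a)$ for every arc $a\colon i\to j$ of $F$, and
\item[-] the maximum of $\pi_F$ on each component of $(V,E(F))$ is $0$.
\end{itemize}

\begin{definition}
For an oriented forest $F$ and $W\subseteq E\setminus E(F)$, the set $S(F,W)$
consists of
\begin{enumerate}
\item the point $x_v$, for each vertex $v$ with $\pi_F(v)=0$;
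\item the points $x_e$ and $y_a$, for each arc $a\in F$ with underlying edge $e$;
\item the point $t_e$, for each $e\in W$;
\item for each remaining edge $e$, the point $y_a$ if $e$ has an arc
$a\colon i\to j$ with $\pi_F(i)-\pi_F(j)>h(y_a)$, and the point $x_e$ otherwise.
\end{enumerate}
\end{definition}

Since $h\ge0$, at most one arc of an edge satisfies the inequality in (4).

\begin{theorem}
\label{thm: facets}
The map $(F,W)\mapsto S(F,W)$ is a bijection onto the set of facets of $\Th$.
\end{theorem}

\begin{proof}
Let $\ell$ be a linear function and put $\pi(v)=\ell(x_v)$ for $v\in V$. Then
$\ell\le h$ on $A$ if and only if $\pi\le0$ and
$\lambda_e\le\ell(x_e)\le\mu_e$ for each edge $e$, where, for an arc
$a\colon i\to j$ of $e$,
\begin{align*}
\lambda_e&=\pi(i)+\pi(j)-h(t_e),\\
\mu_e&=\min\{0,\ h(y_a)-\pi(i)+\pi(j),\ h(y_{\bar a})-\pi(j)+\pi(i)\}.
\end{align*}
The lower bound comes from the point $t_e$, and the three terms of the minimum
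come from $x_e$, $y_a$ and $y_{\bar a}$. Note that $\pi\le0$ implies
$\lambda_e<\mu_e$, and that the last two terms of the minimum have a nonnegative
sum.

Given $(F,W)$, define $\ell_{F,W}$ by taking $\pi=\pi_F$, with value $\lambda_e$
at $x_e$ for $e\in W$ and value $\mu_e$ at $x_e$ for $e\notin W$. By the above,
$\ell_{F,W}\le h$ on $A$, with equality on $S(F,W)$. As $(V,E(F))$ has $|V|-|F|$
components,
\[
|S(F,W)|\ge(|V|-|F|)+2|F|+(|E|-|F|)=|V|+|E|.
\]
Cells are linearly independent, so $S(F,W)$ is the entire cell of $\ell_{F,W}$,
and it is a facet. The pair $(F,W)$ can be read off from it, so the map is
injective.

Conversely, let $S$ be a facet, defined by $\ell$. Let $F$ be the set of arcs $a$
for which $S$ contains two distinct points $x_e$ and $y_a$ of the underlying edge
$e$, and let $W=\{e: t_e\in S\}$. By Lemma~\ref{lem: local}, $F$ has at most one
arc of each edge and uses no edge of $W$. The columns of the matrix $D$ in the
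proof of Theorem~\ref{thm: unimodular} are the points $x_v\in S$ with $v\in V$
and the vectors $x_i-x_j$ for the arcs of $F$. They are independent, so $F$ is an
oriented forest. They span $\RR^V$, so each component of $(V,E(F))$ contains a
vertex $v$ with $x_v\in S$, that is, with $\pi(v)=0$. We also have $\pi\le0$, and
$\pi(i)-\pi(j)=\ell(y_a)-\ell(x_e)=h(y_a)$ for each arc $a\colon i\to j$ of $F$.
Hence $\pi=\pi_F$. Finally, $S$ meets every $A_e$, so $\ell(x_e)=\lambda_e$ for
$e\in W$ and $\ell(x_e)=\mu_e$ otherwise. Thus $\ell=\ell_{F,W}$ and $S=S(F,W)$.
\end{proof}

An acyclic set of $k$ edges has $2^k$ orientations and leaves $2^{|E|-k}$ choices
for $W$. We therefore recover a formula of Benjes, Ferry and Schr\"oter.

\begin{corollary}[\cite{BFS}]
The normalized volume of $\CG$ is $2^{|E|}$ times the number of acyclic subsets
of $E$.
\end{corollary}

\begin{example}
For a tree with $n$ edges all subsets are acyclic, and the volume is $4^n$, as
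found by K\"uhne and Monin \cite{KM}. For the $n$-cycle all proper subsets are
acyclic, and the volume is $2^n(2^n-1)=4^n-2^n$, which is
\cite[Theorem~C]{JSV}.
\end{example}

\section{Gr\"obner Bases for the toric ideal of $\CG$}
\label{sec: grobner}

We now recall the binomials of \cite{JSV} in our notation. Take a polynomial ring
over a field with variables $X_k$, $T_e$ and $Y_a$, corresponding to the points
$x_k$, $t_e$ and $y_a$. A loop, like any other edge, has two $Y$-variables. For
an arc $a$ of $e$ we also write $X_a$ for $X_e$. The \emph{multidegree} of a
monomial is the sum of the corresponding points, counted with multiplicity. The
\emph{toric ideal} $I_G$ is spanned by the differences of monomials of equal
multidegree.

The \emph{fundamental binomials} are
\[
\underline{Y_aY_{\bar a}}-X_e^2,\qquad \underline{Y_aT_e}-X_i^2,\qquad
\underline{T_eX_e}-X_iX_j,\qquad \underline{Y_aX_j}-X_iX_e,
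\]
for all edges $e$ and both arcs $a\colon i\to j$ of $e$. Next, let $Q$ be a
directed path from $u$ to $v$, or a directed cycle, using no edge twice. For a
partition of its arcs into two possibly empty blocks $Q_1$ and $Q_2$, put
\[
b(Q_1,Q_2)=X_v\prod_{a\in Q_1}Y_a\prod_{a\in Q_2}X_a
-X_u\prod_{a\in Q_1}X_a\prod_{a\in Q_2}Y_{\bar a},
\]
where $X_u$ and $X_v$ are replaced by $1$ if $Q$ is a cycle. This binomial lies
in $I_G$, because the differences $y_a-x_e=x_e-y_{\bar a}=x_i-x_j$ telescope
along $Q$. It is called \emph{cyclic} if $Q$ is a cycle, and \emph{zig-zag} if
$Q$ is a path and both blocks are nonempty. Let $B_G$ be the set of fundamental,
zig-zag and cyclic binomials.

We call a term order $\prec$ \emph{good} if the underlined monomials are the
leading terms of the fundamental binomials. This includes all good term orders in
the sense of \cite{JSV}. As there, the proof below encodes a binomial by a
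directed graph. Its last step is a form of the cycle-cancelling argument for
minimum cost flows.

\begin{theorem}[{\cite[Theorem~2.9]{JSV}}]
\label{thm: grobner}
For each good term order, $B_G$ is a Gr\"obner basis of $I_G$.
\end{theorem}

\begin{proof}
Call a monomial \emph{reduced} if no leading term of $B_G$ divides it. A reduced
monomial also avoids the leading term of $b(Q_1,Q_2)$ when $Q$ is a path and one
block is empty. Indeed, after reversing the path if necessary, we may assume that
$Q_2=\emptyset$. Multiplying the inequalities $Y_aX_j\succ X_iX_a$ along $Q$ and
cancelling shows that the leading term is $X_v\prod_{a\in Q}Y_a$. This is a
multiple of the fundamental leading term $Y_aX_v$ of the last arc $a$.

It suffices to show that distinct reduced monomials have distinct multidegrees,
since then every element of $I_G$ has remainder zero on division by $B_G$.
Suppose that $M\ne N$ are reduced and have the same multidegree. We may assume
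that they are coprime. If $T_e\mid M$, then none of $X_e$, $Y_a$, $Y_{\bar a}$
divides $M$. The $e$-coordinate of the multidegree is then negative, which forces
$T_e\mid N$. So, by symmetry, neither monomial involves a $T$-variable.

Let $\Gamma$ be the directed multigraph on $V$ in which an arc $a$ has
multiplicity $\deg_{Y_a}M+\deg_{Y_{\bar a}}N$. It has an arc, since the unit
vectors are independent. It never contains both $a$ and $\bar a$, since $M$ and
$N$ are reduced and coprime. Comparing the $w$-coordinates of the multidegrees
gives
\[
\operatorname{outdeg}_\Gamma(w)-\operatorname{indeg}_\Gamma(w)
=\deg_{X_w}N-\deg_{X_w}M\qquad\text{for } w\in V.
\]
Let $Q$ be a directed cycle of $\Gamma$ if there is one. Otherwise, let $Q$ be a
directed path of positive length from a source $u$ to a sink $v$ of $\Gamma$, so
that $X_u\mid N$ and $X_v\mid M$.

For $a\in Q$, neither $Y_{\bar a}\mid M$ nor $Y_a\mid N$ holds, and the
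coordinate of the multidegree at the underlying edge is positive. Hence $Q$ is
the disjoint union of the sets
\begin{align*}
P_1&=\{a\in Q ~:~ Y_a\mid M,\ Y_{\bar a}\nmid N,\ X_a\mid N\},\\
P_2&=\{a\in Q ~:~ Y_a\nmid M,\ Y_{\bar a}\mid N,\ X_a\mid M\},\\
P_3&=\{a\in Q ~:~ Y_a\mid M,\ Y_{\bar a}\mid N\}.
\end{align*}
Write $b(P_1\cup P_3,P_2)=M_1-M_2$ and $b(P_1,P_2\cup P_3)=N_2-N_1$, with the
terms in the order of the definition. Then $M_1\mid M$ and $N_1\mid N$. As $M$
and $N$ are reduced, $M_1$ and $N_1$ are not the leading terms, and so
$M_1N_1\prec M_2N_2$. On the other hand, with
$C=X_uX_v\prod_{a\in P_1}Y_aX_a\prod_{a\in P_2}Y_{\bar a}X_a$, we have
\[
M_1N_1=C\prod_{a\in P_3}Y_aY_{\bar a}\ \succeq\ C\prod_{a\in P_3}X_a^2=M_2N_2.
\]
This is a contradiction.
\end{proof}

The triangulations of \cite{JSV} are among those of
Section~\ref{sec: triangulation}; compare \cite[Section~2]{BFS}. Indeed, the
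triangulation given by a good term order is induced by a weight vector that
selects the same leading terms in $B_G$ \cite[Chapters~1 and~8]{Sturmfels}. After
subtracting a linear function, the weights of the variables $X_k$ are zero. The
last two fundamental binomials then show that all $T_e$ and $Y_a$ have positive
weight. (For a loop, $Y_a$ is a higher copy of the point $x_e$ and plays no
role.) Hence Theorems~\ref{thm: unimodular} and~\ref{thm: facets} apply to the
triangulation of every good term order.

\section{Open problems}

Lemma~\ref{lem: local} is the only place in the proof of
Theorem~\ref{thm: unimodular} where the heights enter, and not every simplex
spanned by points of $A$ is unimodular. For instance, if $G$ is a triangle, then
the six points $x_e$ and $t_e$ have determinant $\pm2$. This suggests a question
that our argument does not answer.

\begin{problem}
Characterize, in terms of $G$, all height functions on $A$ that induce unimodular
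triangulations of $\CG$.
\end{problem}

\end{document}
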